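\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\s}{\sigma}
\newcommand{\n}{\nabla}
\newcommand{\G}{\Gamma_2^+}
\newcommand{\gt}{\tilde g}
\newcommand{\gh}{\hat g}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Optimal integral pinching and conformal deformations of $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc abstract}. We find the best constant in the conformal pinching
theorem of Catino and Djadli, for every value of its parameter, and describe
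the case of equality. In particular, a closed $3$-manifold with $R>0$ and
$\int R\,\int\s_2\ge-\frac1{16}Y^3$, where $Y$ is the Yamabe constant, is
conformal to a metric of positive Ricci curvature or is covered by a round
cylinder. We also prove two sharp results for scalar curvature that may change
sign. The second strengthens a recent inequality of Wang and Wei and a sphere
theorem of Ge, Li and Lian.

\bigskip
\centerline{\bf AMS subject classification: 53C20, 53C21, 53C24, 35J60}

\section{Introduction}

A sphere theorem recovers the topology of a manifold from an inequality on its
curvature. In dimension $3$ the model for such statements comes from the Ricci
flow.

\begin{thm}[Hamilton \cite{Ha}]\label{Ham}
A closed $3$-manifold carrying a metric with $Ric>0$ is diffeomorphic to a
spherical space form.
\end{thm}

This paper studies which integral conditions allow one to reach this
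hypothesis, or a more precise pinching, by a conformal change. Throughout,
$(M,g)$ is a smooth, closed, connected Riemannian $3$-manifold. We write $R_g$
for its scalar curvature, $E_g$ for its trace-free Ricci tensor, and
\[
A^t_g=Ric_g-\frac t4R_g\,g,\qquad A_g=A^1_g .
\]
Let $\s_k$ be the $k$-th elementary symmetric function of the eigenvalues, and
put $\s_k(g)=\s_k(g^{-1}A_g)$. Then $\s_1(g)=R_g/4$ and
\begin{equation}\label{s2t}
\s_2(g^{-1}A^t_g)=\s_2(g)+\frac{(1-t)(5-3t)}{16}R_g^2
=\frac{(4-3t)^2}{48}R_g^2-\frac12|E_g|^2 .
\end{equation}
The Yamabe constant of the conformal class $[g]$ is
\[
Y=Y(M,[g])=\inf_{\gt\in[g]}\ \Vol(\gt)^{-1/3}\int_MR_{\gt}\,dV_{\gt}.
\]
It is positive when $R_g>0$. A metric attaining the infimum is called a Yamabe
metric.

Our starting point is the main theorem of Catino and Djadli
\cite[Theorem 1.2]{CD}, modelled on a four-dimensional theorem of Gursky and
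Viaclovsky \cite{GV}. It states that if $R_g>0$, there is a constant $C(M,g)>0$
such that, for $t\le2/3$, the inequality
\[
\int_M\s_2(g)\,dV_g+C(M,g)\Big(\frac7{10}-t\Big)Y^2>0
\]
yields a conformal metric with $R>0$ and $\s_2(A^t)>0$. The constant comes from
a gradient estimate and is not explicit. Our main result is the optimal form of
this theorem, in the larger range $t\le1$.

\begin{thm}\label{main}
Let $(M,g)$ be a closed $3$-manifold with positive scalar curvature, let
$t\le1$, and assume that
\begin{equation}\label{hyp}
\int_M\s_2(g)\,dV_g+\frac{(1-t)(5-3t)}{16}\,
\frac{Y(M,[g])^3}{\int_MR_g\,dV_g}\ \ge\ 0 .
\end{equation}
Then exactly one of the following holds.
\begin{itemize}
\item[(a)] Some $\gt\in[g]$ has $R_{\gt}>0$ and $\s_2(\gt^{-1}A^t_{\gt})>0$
everywhere, and hence
\begin{equation}\label{pinch}
(3t-2)R_{\gt}\,\gt<6Ric_{\gt}<3(2-t)R_{\gt}\,\gt .
\end{equation}
\item[(b)] Equality holds in \eqref{hyp}, $\s_2(g^{-1}A^t_g)\equiv0$, and, if
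$t<1$, $g$ is a Yamabe metric.
\end{itemize}
Case (b) occurs for every $t\le1$. Thus the coefficient $(1-t)(5-3t)/16$ cannot
be increased for any $t\le 1$.
\end{thm}

Since $(1-t)(5-3t)>7(\frac7{10}-t)$, the theorem of Catino and Djadli follows,
with $C(M,g)=7Y/(16\int_MR_g\,dV_g)$. The case $t=1$ with strict inequality is
due to Ge, Lin and Wang \cite{GLW}. For $t=2/3$ we obtain the following.

\begin{thm}\label{ric}
Let $(M,g)$ be a closed $3$-manifold with positive scalar curvature such that
\begin{equation}\label{hypric}
\int_MR_g\,dV_g\int_M\s_2(g)\,dV_g\ \ge\ -\frac1{16}Y(M,[g])^3 .
\end{equation}
Then either $[g]$ contains a metric with positive Ricci curvature, so that $M$
is diffeomorphic to a spherical space form, or equality holds and $g$ is a
Yamabe metric locally isometric to a round cylinder $\Sp^2(r)\times\R$. The
second case occurs.
\end{thm}

There is a version for the $Q$-curvature
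$Q_g=-\frac14\Delta_gR_g-2|Ric_g|^2+\frac{23}{32}R_g^2$.

\begin{cor}\label{Q}
Theorem \ref{ric} remains true if \eqref{hypric} is replaced by
\[
\int_MR_g\,dV_g\int_MQ_g\,dV_g\ge-\frac9{32}Y(M,[g])^3 .
\]
\end{cor}

Let us describe what is known about the topological conclusion alone. Write
$\bar R$ for the mean value of $R_g$. Bour and Carron \cite{BC} proved sharp
sphere theorems by a Bochner argument. One of them assumes
$\int|E_g|^2\le\frac16Y^{3/2}(\min R_g)^{1/2}$. As reported in
\cite[Section 1]{WW}, Ge, Li and Lian showed that $M$ is spherical if $R_g>0$
and
\[
\mathcal A(g):=\frac{\Vol(g)\int_M\s_2(g)\,dV_g}
{\big(\int_M\s_1(g)\,dV_g\big)^2}>-\frac{23}{384},
\]
and that $\mathcal A(g)>-1$ suffices for a Yamabe metric. Very recently Wang and
Wei \cite[Theorem 1.1]{WW} proved that, if $M$ is not spherical and $\bar R>0$,
then
\begin{equation}\label{WWin}
6\int_M|E_g|^2\,dV_g\ge\bar R^2\Vol(g),
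\end{equation}
with equality exactly when $g$ is locally a round cylinder. The proofs in
\cite{BC,WW} pass to a finite cover with positive first Betti number, and do not
produce a conformal metric of positive Ricci curvature.

\begin{rem}
By \eqref{s2t}, condition \eqref{hypric} reads
\[
\int_M|E_g|^2\,dV_g\le\frac1{24}\int_MR_g^2\,dV_g+\frac{Y^3}{8\int_MR_g\,dV_g}.
\]
For a Yamabe metric the right side is the threshold $\frac16\bar R^2\Vol(g)$ of
\eqref{WWin}. It exceeds that threshold when $R_g$ has large variance, and it is
smaller for non-minimizing metrics of constant scalar curvature.
\end{rem}

In the last two results the scalar curvature need not be positive. Put
$f_\pm=\max(\pm f,0)$. For $R_g>0$, the first result is the case
$\int\s_2\ge0$ of \cite[Theorem 1.3]{CD}.

\begin{thm}\label{nosign}
Let $(M,g)$ be a closed $3$-manifold whose scalar curvature is positive at some
point. If
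\[
\int_M|E_g|^2\,dV_g\le\frac1{24}\int_M(R_g)_+^2\,dV_g,
\]
then $[g]$ contains a metric with positive Ricci curvature. The constant $1/24$
is optimal.
\end{thm}

\begin{thm}\label{top}
Let $M$ be a closed $3$-manifold not diffeomorphic to a spherical space form.
For every metric $g$ and every constant $c\ge0$,
\begin{equation}\label{topin}
6\int_M|E_g|^2\,dV_g\ \ge\
\int_M\Big[2cR_g-c^2+\frac14\Big(R_g-\frac52c\Big)_+^2\Big]dV_g .
\end{equation}
The coefficient $1/4$ is optimal. For $c>0$, equality holds if and only if $g$
is locally a round cylinder with $R_g=c$. If $R_g\ge0$ and $R_g\not\equiv0$,
then $\mathcal A(g)\le-3/16$.
\end{thm}

Taking $c=\bar R$ gives \eqref{WWin} with an additional nonnegative term on the
right. The last assertion improves the constant $23/384$ of Ge, Li and Lian to
$72/384$. We do not claim that this last number is optimal.

The proof of Theorem \ref{main} follows the continuity path of \cite{GV,CD}.
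Recall that for $\gt=e^{-2u}g$,
\begin{equation}\label{W}
A_{\gt}=W(u):=A_g+\n^2u+du\otimes du-\frac12|\n u|^2g .
\end{equation}
The new step is to change the background metric before starting the path. We
replace $g$ by a conformal metric for which the tensor $\frac12Rg-Ric$ has a
prescribed lower bound, with an arbitrarily small loss in the integral
hypothesis (Section \ref{s:tech}). With this background, the lower bound along
the path holds with the exact constant (Section \ref{s:low}). Theorems
\ref{nosign} and \ref{top} build on an integral identity of Wang and Wei.

\section{Ellipticity}

Unless indicated otherwise, norms, traces, derivatives and integrals refer to
the background metric $g$. For a symmetric $2$-tensor $U$ we write
$\s_k(U)=\s_k(g^{-1}U)$, denote by $U^\circ$ its trace-free part, and set
$T(U)=\s_1(U)g-U$. Then
\begin{gather}
\s_2(U)=\tfrac13\s_1(U)^2-\tfrac12|U^\circ|^2,\qquad
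\s_2(U+V)=\s_2(U)+\langle T(U),V\rangle+\s_2(V),\label{alg1}\\
\s_2(U+cg)=\s_2(U)+2c\,\s_1(U)+3c^2,\qquad T(U+cg)=T(U)+2cg .\label{alg2}
\end{gather}
The set $\G=\{\s_1>0,\ \s_2>0\}=\{U:\s_1(U)>|U|\}$ is an open convex cone on
which $\s_2^{1/2}$ is concave. The eigenvalues of $U^\circ$ are at most
$\sqrt{2/3}\,|U^\circ|$ in absolute value. Hence, for $U\in\G$,
\begin{equation}\label{cone}
\s_1(U)\ge\sqrt{3\s_2(U)},\qquad-\tfrac13\s_1(U)g<U<\s_1(U)g .
\end{equation}
In particular $T(U)>0$, and \eqref{pinch} is \eqref{cone} for $A^t_{\gt}$. We
shall also use the monotonicity property
\begin{equation}\label{mono}
U\in\G,\quad V\ge U\quad\Longrightarrow\quad V\in\G,\quad\s_2(V)\ge\s_2(U).
\end{equation}

For $s\ge0$ put $U^{(s)}=U+s\,\s_1(U)g$ and $\alpha_s=2s+3s^2$. By
\eqref{alg2},
\begin{equation}\label{shift}
\s_2(U^{(s)})=\s_2(U)+\alpha_s\s_1(U)^2,\qquad
T(U^{(s)})=T(U)+2s\,\s_1(U)g .
\end{equation}
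If $s=1-t$, then $A^t_{\gt}=W(u)^{(s)}$ and $\alpha_s=(1-t)(5-3t)$.

The tensor $T(A_g)=\frac12R_gg-Ric_g$ is divergence free. So, along
$g_r=e^{-2rw}g$, we have at $r=0$
\begin{equation}\label{var}
\frac d{dr}\int\s_1(g_r)\,dV_{g_r}=-\int\s_1(g)\,w,\qquad
\frac d{dr}\int\s_2(g_r)\,dV_{g_r}=\int\s_2(g)\,w .
\end{equation}

The following deformation, of a type going back to Aubin and Ehrlich (see
\cite{Eh}), is needed in the cases of equality.

\begin{lem}\label{spread}
(i) Let $t<1$. If $A^t_g\in\overline{\G}$ everywhere and $A^t_g\in\G$ at some
point, then some conformal metric has $A^t\in\G$ everywhere.

(ii) If $Ric_g\ge0$ everywhere and $Ric_g>0$ at some point, then some conformal
metric has $Ric>0$ everywhere.
\end{lem}

\begin{proof}
Let $s=1-t$ in case (i) and $s=1$ in case (ii). Choose a ball $\Omega$ on whose
closure the strict condition holds. By the standard device of moving the
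critical points of a Morse function with a diffeomorphism, we find a function
$\rho$ with $d\rho\ne0$ on $M\setminus\Omega$. For $w=e^{N\rho}$ and $N$ large,
\[
\n^2w+s\Delta w\,g
=Nw\big(N(d\rho\otimes d\rho+s|d\rho|^2g)+O(1)\big)>0
\quad\text{on }M\setminus\Omega .
\]
Passing to $e^{-2\varepsilon w}g$ changes $A^{1-s}$ by
$\varepsilon(\n^2w+s\Delta w\,g)+O(\varepsilon^2)$. For small $\varepsilon>0$
this is positive definite on $M\setminus\Omega$, and the strict condition
persists on $\overline\Omega$.
\end{proof}

\section{Upper bound and derivative estimates}

One estimate covers all our equations. The argument is that of S.~Chen
\cite{Ch}. We include it because our tensor $B$ depends on the unknown.

\begin{pro}[Derivative estimates]\label{est}
Let $(s,a,b)$ lie in a compact subset $\mathcal K$ of
$\{s\ge0,\ 0\le a<3b\}$, and let $u$ be a smooth solution of
\[
\s_2^{1/2}(U)=\psi(x,u),\qquad
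U=\n^2u+s\Delta u\,g+a\,du\otimes du-b|\n u|^2g+B(x,u)\in\G .
\]
Suppose that $B$, $\psi$ and their derivatives of order at most two are bounded
by $K$ along the graph of $u$. Then $|\n u|^2+|\n^2u|\le C(g,\mathcal K,K)$.
\end{pro}

\begin{proof}
Put $q=|\n u|^2$ and $H=\Delta u+aq$. From
\[
|U|<\s_1(U)=(1+3s)\Delta u-(3b-a)q+O(1)
\]
we obtain
\begin{equation}\label{H}
q+|\n^2u|\le C(1+H_+),\qquad H\le C(1+|\n^2u|).
\end{equation}
It suffices to bound $H$ at a maximum point, where we may assume $H\ge1$. Let
$F^{ij}=\partial\s_2^{1/2}/\partial U_{ij}$. By \eqref{cone} this matrix is
positive definite, and its trace is $\mathcal F=\s_1/\s_2^{1/2}\ge\sqrt3$. In an
orthonormal frame, set
\[
Lw=F^{ij}\big(w_{ij}+s\Delta w\,g_{ij}+2a\,u_iw_j
-2b\langle\n u,\n w\rangle g_{ij}\big).
\]
By \eqref{H}, commutators of covariant derivatives and derivatives of $B(x,u)$
and $\psi(x,u)$ contribute $O(\mathcal FH)$ to the next two formulas.
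Differentiating the equation in the direction $2\n u$ gives
\[
Lq\ge2F^{ij}u_{ik}u_{jk}+2s\mathcal F|\n^2u|^2-C\mathcal FH .
\]
Applying $\Delta$ to the equation and using concavity gives
\[
L(\Delta u)\ge-2aF^{ij}u_{ik}u_{jk}+2b\mathcal F|\n^2u|^2-C\mathcal FH .
\]
Therefore $0\ge LH\ge\mathcal F(2b|\n^2u|^2-CH)$, and \eqref{H} bounds $H$.
\end{proof}

If $u$ is also bounded and $\psi$ is bounded away from zero, the equation is
uniformly elliptic and concave. The Evans--Krylov and Schauder estimates
\cite{GT} then bound all derivatives of $u$.

We now set up the continuity path. Fix $0\le a<3b$ and let
\[
X(u)=A_g+\n^2u+a\,du\otimes du-b|\n u|^2g .
\]
Thus $X=W$ when $(a,b)=(1,\frac12)$. Assume that $\s_1(X(u_0))>0$ for some
smooth $u_0$. Choose any $s_0$ large enough that $X(u_0)^{(s_0)}>0$, and define
$f>0$ by requiring that $u_0$ solve, for $s=s_0$, the equation
\begin{equation}\label{path}
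\s_2^{1/2}\big(X(u)^{(s)}\big)=fe^{2u},\qquad X(u)^{(s)}\in\G,
\qquad 0\le s\le s_0 .
\end{equation}

\begin{pro}\label{cont}
(i) All solutions of \eqref{path} satisfy $u\le C$ and $|\n u|\le C$, with $C$
independent of $s$.

(ii) For each $m>0$, the solutions $(s,u)$ with $\int\s_2(X(u)^{(s)})\ge m$ form
a compact subset of $[0,s_0]\times C^\infty(M)$.

(iii) Let $0\le s_1<s_0$. If $\int\s_2(X(u)^{(s)})$ has a positive lower bound
over all solutions with $s\in[s_1,s_0]$, then \eqref{path} has a solution for
$s=s_1$.
\end{pro}

\begin{proof}
At a maximum of $u$, \eqref{cone} gives $\sqrt3fe^{2u}\le(1+3s)\s_1(g)$, so
$u\le C$. Proposition \ref{est}, with parameters $(s,a,b+s(3b-a))$, then bounds
$\n u$ and $\n^2u$. This proves (i).

If $\int f^2e^{4u}\ge m$, then $\max u$ is bounded below, and so is $\min u$ by
the gradient bound. All derivatives are then bounded. Limits remain in $\G$ by
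\eqref{cone}. This proves (ii).

The linearization of \eqref{path} is elliptic, with zeroth order coefficient
$-2fe^{2u}<0$. It is therefore an isomorphism $C^{2,\gamma}\to C^{0,\gamma}$.
Hence the set of $s\in[s_1,s_0]$ for which a solution exists is open. It is
closed by (ii), and it contains $s_0$. This proves (iii).
\end{proof}

\section{A technical lemma}\label{s:tech}

For $\nu>0$ define
\[
J_\nu(g)=\int_M\big(\nu\,\s_1(g)-\s_2(g)\big)\,dV_g .
\]
By \eqref{var}, its critical points in $[g]$ satisfy $\s_2+\nu\s_1=0$. This
equation, and the product $\int\s_1\int\s_2$, were studied by Ge, Lin and Wang
\cite{GLW} by means of a flow; see \cite{CGH} for related equations. We use
instead a monotone family of elliptic equations. The factor $e^{ku}$ below is
suggested by Berman's approximation of envelopes in K\"ahler geometry
\cite{Ber}.

\begin{lem}\label{back}
Assume $R_g>0$, and let $\nu>0$ and $\varepsilon>0$. There exists $\gh\in[g]$
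such that
\[
R_{\gh}>0,\qquad\tfrac12R_{\gh}\,\gh-Ric_{\gh}>-\nu\gh,\qquad
J_\nu(\gh)\le J_\nu(g)+\varepsilon .
\]
\end{lem}

\begin{proof}
Choose $\Lambda>\nu$ such that $h:=\s_2(g)+\Lambda\s_1(g)>0$. Then choose $k>0$
with $\int h\le(k+1)\varepsilon$. For $\lambda\in[\nu,\Lambda]$, write $W=W(u)$
and $\mu=\lambda e^{-2u}$, and consider
\begin{equation}\label{env}
\s_2(W)+\mu\,\s_1(W)=he^{ku},\qquad\s_1(W)>0 .
\end{equation}
For $\lambda=\Lambda$, the function $u=0$ is a solution. Problem \eqref{env} is
equivalent to
\begin{equation}\label{env2}
\s_2\big(W+\tfrac\mu2g\big)=\tfrac34\mu^2+he^{ku},\qquad W+\tfrac\mu2g\in\G .
\end{equation}
Indeed, \eqref{env} implies \eqref{env2} by \eqref{alg2}. Conversely,
\eqref{env2} and \eqref{cone} give $\s_1(W)+\frac32\mu>\frac32\mu$. By
\eqref{env2}, every solution satisfies
\begin{equation}\label{Tmu}
T(W)+\mu g>0 .
\end{equation}

\emph{Bounds.} At a maximum of $u$ we have $W\le A_g$. Applying \eqref{mono} to
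$W+\frac\mu2g$ gives $he^{ku}\le h+(\mu-\Lambda)\s_1(g)$ there. If $u>0$ at that
point, then $\mu<\Lambda$ and this is impossible. So $u\le0$.

At a minimum of $u$ we have $W\ge A_g$. If $\mu>\Lambda$ there, then
$A_g+\frac\mu2g\in\G$, and \eqref{mono} gives
$he^{ku}\ge h+(\mu-\Lambda)\s_1(g)>h$. This contradicts $u\le0$. Hence
$1\le e^{-2u}\le\Lambda/\nu$ on $M$. Proposition \ref{est} and the remark
following it, applied to \eqref{env2}, now bound all derivatives of $u$
uniformly in $\lambda$. The bounds depend on $k$, which is fixed.

\emph{A monotone branch.} The linearization of \eqref{env} in $u$ has the form
\[
Lw=\langle T(W)+\mu g,\n^2w\rangle+\langle\zeta,\n w\rangle
-\big(2\mu\,\s_1(W)+khe^{ku}\big)w
\]
for some vector field $\zeta$. It is elliptic with negative zeroth order
coefficient, hence invertible. So a smooth branch of solutions $u_\lambda$ starts
from $u_\Lambda=0$. Its derivative $\dot u=\partial_\lambda u_\lambda$ satisfies
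$L\dot u=-e^{-2u}\s_1(W)<0$, and the maximum principle gives $\dot u\ge0$. By
this monotonicity and the bounds above, the branch converges smoothly to a
solution at the lower end of its interval of definition. The implicit function
theorem applies again there. Thus the branch is defined on all of
$[\nu,\Lambda]$.

\emph{The functional along the branch.} Let $g_\lambda=e^{-2u_\lambda}g$. Then
$\s_j(g_\lambda)=e^{2ju}\s_j(W)$ and $dV_{g_\lambda}=e^{-3u}dV_g$. By
\eqref{var}, and since $\nu\le\lambda$, $\s_1(W)>0$ and $\dot u\ge0$,
\begin{align*}
\frac d{d\lambda}J_\nu(g_\lambda)
&=-\int e^u\big(\s_2(W)+\nu e^{-2u}\s_1(W)\big)\dot u\\
&\ge-\int he^{(k+1)u}\,\dot u
=-\frac1{k+1}\,\frac d{d\lambda}\int he^{(k+1)u}.
\end{align*}
Integration over $[\nu,\Lambda]$ yields
$J_\nu(g)-J_\nu(g_\nu)\ge-\frac1{k+1}\int h\ge-\varepsilon$. Take $\gh=g_\nu$.
Its scalar curvature is positive by \eqref{env}, and the second assertion is
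\eqref{Tmu} at $\lambda=\nu$.
\end{proof}

\section{Lower bound}\label{s:low}

We first rewrite \cite[Lemma 5.1]{CD} so that the cubic term
$|\n u|^2\Delta u$ disappears.

\begin{lem}\label{id}
For every smooth $u$, with $W=W(u)$,
\[
\int\s_2(W)=\int\Big[\s_2(g)+\frac13T(W)(\n u,\n u)
+\frac16T(A_g)(\n u,\n u)+\frac1{12}|\n u|^4\Big].
\]
\end{lem}

\begin{proof}
Let $q=|\n u|^2$ and $N=du\otimes du-\frac12qg$. Then $T(N)=-du\otimes du$ and
$\s_2(N)=-\frac14q^2$. By \eqref{alg1},
\[
\s_2(W)=\s_2(g)+\langle T(A_g),\n^2u\rangle+\s_2(\n^2u)
-(A_g+\n^2u)(\n u,\n u)-\tfrac14q^2 .
\]
The second term integrates to zero. Bochner's formula gives
$\int\s_2(\n^2u)=\frac12\int Ric_g(\n u,\n u)$, and integration by parts gives
$\int\n^2u(\n u,\n u)=-\frac12\int q\Delta u$. Since
$\frac12Ric_g-A_g=\frac12T(A_g)$, we find
\[
\int\s_2(W)=\int\Big[\s_2(g)+\frac12T(A_g)(\n u,\n u)
+\frac12q\Delta u-\frac14q^2\Big].
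\]
On the other hand $T(W)-T(A_g)=\Delta u\,g-\n^2u-du\otimes du$, so
\[
\int\big(T(W)-T(A_g)\big)(\n u,\n u)=\int\Big[\frac32q\Delta u-q^2\Big].
\]
Eliminating $\int q\Delta u$ gives the result.
\end{proof}

\begin{lem}\label{elem}
For all real numbers $\s>0$ and $s,\nu,q\ge0$,
\[
\alpha_s\s^2+\nu\s+\frac13(\nu-2s\s)q+\frac1{24}q^2
\ge2\sqrt{\alpha_s\nu}\;\s^{3/2}.
\]
\end{lem}

\begin{proof}
By homogeneity in $(\s,\nu,q)$ we may take $\s=1$. With $x=2s-\nu$, the claim is
\[
(\sqrt{\alpha_s}-\sqrt\nu)^2-\tfrac13xq+\tfrac1{24}q^2\ge0 .
\]
This is clear if $x\le0$. If $x>0$, then, since $1+\frac32\nu\ge\sqrt{3\nu}$,
\[
\alpha_s=(\nu+x)+\tfrac34(\nu+x)^2
\ge\nu+\big(1+\tfrac32\nu\big)x+\tfrac34x^2
\ge\Big(\sqrt\nu+\tfrac{\sqrt3}2x\Big)^2 .
\]
So the left side is at least $\frac34x^2-\frac13xq+\frac1{24}q^2$. This form is
positive, since its discriminant is $\frac19-\frac18<0$.
\end{proof}

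\begin{pro}[Lower bound]\label{low}
Assume $R_g>0$ and $T(A_g)\ge-\nu g$ for some $\nu>0$, and put $y=Y/4$. If
$s\ge0$ and $W(u)^{(s)}\in\G$, then
\[
\int\s_2\big(W(u)^{(s)}\big)\ge2\sqrt{\alpha_s\nu}\;y^{3/2}-J_\nu(g)
+\frac1{24}\int|\n u|^4 .
\]
\end{pro}

\begin{proof}
Let $q=|\n u|^2$ and $\s=\s_1(W)=\s_1(g)+\Delta u-\frac12q$. Then $\s>0$ and
$\int\s_1(g)=\int(\s+\frac12q)$. By \eqref{cone} and \eqref{shift},
$T(W)\ge-2s\s g$. Lemmas \ref{id} and \ref{elem} now give
\begin{align*}
\int\s_2(W^{(s)})+J_\nu(g)
&\ge\int\Big[\alpha_s\s^2+\nu\s+\frac\nu2q-\frac23s\s q-\frac\nu6q
+\frac1{12}q^2\Big]\\
&\ge2\sqrt{\alpha_s\nu}\int\s^{3/2}+\frac1{24}\int q^2 .
\end{align*}
Finally, for $\gt=e^{-2u}g$, H\"older's inequality yields
\[
\int\s^{3/2}=\int\s_1(\gt)^{3/2}\,dV_{\gt}
\ge\Vol(\gt)^{-1/2}\Big(\int\s_1(\gt)\,dV_{\gt}\Big)^{3/2}\ge y^{3/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

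Put $s_1=1-t$, $\alpha=\alpha_{s_1}$, $y=Y/4$ and $I_j=\int\s_j(g)$. Hypothesis
\eqref{hyp} becomes
\[
I_1I_2+\alpha y^3\ge0 .
\]
The two alternatives exclude each other. Indeed, if $e^{-2u}g$ satisfies (a),
then $A^t_g\ge W(u)^{(s_1)}$ at a maximum of $u$. By \eqref{mono},
$\s_2(A^t_g)>0$ at that point.

\medskip\noindent\emph{Strict inequality.} There is $\nu>0$ such that
\[
2\sqrt{\alpha\nu}\,y^{3/2}-J_\nu(g)=2\sqrt{\alpha\nu}\,y^{3/2}-\nu I_1+I_2>0 .
\]
If $t<1$, take $\nu=\alpha y^3/I_1^2$, for which this expression equals
$I_2+\alpha y^3/I_1$. If $t=1$, take $\nu$ small. Lemma \ref{back} provides
$\gh\in[g]$ satisfying the assumptions of Proposition \ref{low}, with
\[
m:=2\sqrt{\alpha\nu}\,y^{3/2}-J_\nu(\gh)>0 .
\]
Consider \eqref{path} with background $\gh$, and with $X=W$, $u_0=0$ and
$s_0>s_1$. Since $\alpha_s$ increases with $s$, Proposition \ref{low} gives
$\int\s_2(W(u)^{(s)})\ge m$ for every solution with $s\ge s_1$. By Proposition
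\ref{cont}(iii) there is a solution $u$ for $s=s_1$. The metric $e^{-2u}\gh$
satisfies (a).

\medskip\noindent\emph{Equality.} Suppose that $I_1I_2=-\alpha y^3$ and that (a)
fails. By the previous step, $g$ maximizes $\int\s_1\int\s_2$ among the conformal
metrics with $R>0$. These form an open set, so \eqref{var} gives
\begin{equation}\label{EL}
\s_2(g)=-\nu\,\s_1(g),\qquad\nu=-I_2/I_1=\alpha y^3/I_1^2 .
\end{equation}
If $t=1$ this is (b), so assume $t<1$. Then
$\s_2(A_g+\frac\nu2g)=\frac34\nu^2>0$, which implies $T(A_g)>-\nu g$. Moreover
$J_\nu(g)=2\sqrt{\alpha\nu}\,y^{3/2}$.

We may therefore use \eqref{path} with $g$ itself as background. By
Propositions \ref{low} and \ref{cont}(iii), there is a solution $u_s$ for each
$s\in(s_1,s_0]$. There is none for $s=s_1$. Hence Propositions \ref{cont}(ii)
and \ref{low} give
\[
\frac1{24}\int|\n u_s|^4\le\int\s_2\big(W(u_s)^{(s)}\big)\longrightarrow0
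\qquad\text{as }s\downarrow s_1 .
\]
It follows that $W(u_s)^{(s)}\to A^t_g$ in the sense of distributions. The convex
condition $\s_1(U)\ge|U|$ passes to this limit, so $A^t_g\in\overline{\G}$
everywhere. As (a) fails, Lemma \ref{spread}(i) shows that
$\s_2(A^t_g)\equiv0$, that is, $\s_2(g)=-\alpha\s_1(g)^2$. By \eqref{EL},
$\s_1(g)=\nu/\alpha$ is constant. The equality $I_1I_2=-\alpha y^3$ now reads
$I_1^3/\Vol(g)=y^3$. Thus $g$ is a Yamabe metric, and (b) holds.

\medskip\noindent\emph{Examples of case (b).} Let $g$ be the Berger metric
obtained from the unit sphere $\Sp^3$ by multiplying the length of the Hopf
fibres by $\ell$, where $\frac43\le\ell^2<4$. Its Ricci eigenvalues are
$2\ell^2,\ 4-2\ell^2,\ 4-2\ell^2$. So $R=8-2\ell^2\in(0,8)$ and
$|E|^2=\frac{32}3(\ell^2-1)^2$. By \eqref{s2t}, $\s_2(A^t_g)\equiv0$ when
\[
4-3t=\frac{8(\ell^2-1)}{4-\ell^2},
\]
and every $t\le1$ arises in this way. We claim that $g$ induces a Yamabe metric
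on $\Sp^3/\Z_p$ for large $p$, where $\Z_p$ acts along the fibres. Then
$Y^3=R^3\Vol^2$, so equality holds in \eqref{hyp} and we are in case (b).

Take norms with respect to the normalized volume of $(\Sp^3,g)$. We must show
that
\begin{equation}\label{yam}
R\|v\|_6^2\le8\|\n v\|_2^2+R\|v\|_2^2
\end{equation}
for all positive $\Z_p$-invariant $v$. Write $v=v_0+w$, where $v_0$ is the
average of $v$ along the fibres. This decomposition is orthogonal in $L^2$ and
for the Dirichlet form. The function $\phi(r)=\|v_0+rw\|_6^2$ has $\phi'(0)=0$,
and $\phi''\le10\|w\|_6^2$ on $[0,1]$ by H\"older's inequality. Hence (this is
the commutative case of \cite{RX})
\[
\|v\|_6^2\le\|v_0\|_6^2+5\|w\|_6^2 .
\]
Beckner's inequality \cite{Be} on the base $\Sp^2(1/2)$ states that
$\|v_0\|_6^2\le\|v_0\|_2^2+\frac12\|\n v_0\|_2^2$. Since $R\le8$, \eqref{yam}
follows once $5\|w\|_6^2\le\|\n w\|_2^2$.

On the flat manifold $\R^2\times(\R/2\pi\Z)$, the Sobolev and Wirtinger
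inequalities give $\|w\|_6^2\le C\|\n w\|_2^2$ for compactly supported functions
with mean zero on each circle. By scaling, the same constant works on
$\R^2\times(\R/\frac{2\pi}p\Z)$. Lifting to the $p$-fold cover multiplies the two
sides by $p^{1/3}$ and $p$. So for $\Z_p$-invariant functions the constant
improves to $Cp^{-2/3}$. Now use equivariant trivializations of the Hopf bundle
and a fixed partition of unity $\chi_i$ on the base. Wirtinger's inequality
gives $\|\n(\chi_iw)\|_2\le C\|\n w\|_2$. We conclude that
$\|w\|_6^2\le C(\ell)p^{-2/3}\|\n w\|_2^2$ on $\Sp^3$, which proves the claim.
\qed

\section{Proof of Theorem \ref{ric} and Corollary \ref{Q}}

Assume \eqref{hypric}, and suppose that no conformal metric has $Ric>0$. Apply
Theorem \ref{main} with $t=2/3$. By \eqref{pinch} we are in case (b). So equality
holds, $g$ is a Yamabe metric, and $|E_g|^2=R_g^2/6$. Rescale so that $R_g=2$.
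The eigenvalue bound for $E_g$ gives $Ric_g\ge0$. By Lemma \ref{spread}(ii),
$Ric_g$ has a kernel at every point, so its eigenvalues are $0,1,1$. Locally
$Ric_g=g-\xi^\flat\otimes\xi^\flat$ for a unit field $\xi$, and the curvature
tensor annihilates $\xi$.

It remains to show that $D=\n\xi$ vanishes. The argument is classical for such
curvature tensors (compare \cite{Sz}). The contracted Bianchi identity gives
$\tr D=0$ and $D\xi=0$. Since the curvature annihilates $\xi$,
\begin{equation}\label{cod}
(\n_VD)V'=(\n_{V'}D)V\qquad\text{for all vectors }V,V' .
\end{equation}
Taking $V'=\xi$ gives $\n_\xi D=-D^2$, so $\tr D^2=0$. As $D$ takes values in the
plane $\xi^\perp$, it follows that $D^2=0$.

Where $\rho=|D|>0$, choose an orthonormal frame $e_1,e_2$ of $\xi^\perp$ with
$De_1=0$ and $De_2=\rho e_1$. Put $\beta=\langle\n_{e_2}e_1,e_2\rangle$. Applying
\eqref{cod} to the pairs $(e_1,e_2)$ and $(\xi,e_2)$, we get
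\[
\n_{e_1}e_1=0,\qquad e_1(\rho)=-\beta\rho,\qquad\n_\xi e_1=0 .
\]
Thus $e_1$ is a geodesic field with $\dv e_1=\beta$ and
$\tr\big((\n e_1)^2\big)=\beta^2$. The traced Riccati equation is then
$e_1(\beta)+\beta^2+1=0$. Along a geodesic tangent to $e_1$, the function
$z=1/\rho$ therefore solves $z''+z=0$ as long as $\rho>0$. In particular $z$ is
bounded, so $\rho$ never reaches zero. Then $z$ is a positive solution on all of
$\R$, which is impossible. Hence $D\equiv0$, and $g$ is locally
$\Sp^2\times\R$.

The proof of \eqref{yam} applies equally to $\Sp^2(1/2)\times\Sp^1$, where $R=8$.
It recovers the known fact that the product with a short circle is a Yamabe
metric. For this metric \eqref{hypric} is an equality. This completes the proof
of Theorem \ref{ric}.

For the corollary, note that $\int Q_g=4\int\s_2(g)-\frac1{32}\int R_g^2$ and
$\int R_g\int R_g^2\ge(\int R_g)^3/\Vol(g)\ge Y^3$. Therefore
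\[
\int R_g\int Q_g+\frac9{32}Y^3\le4\Big(\int R_g\int\s_2(g)+\frac1{16}Y^3\Big),
\]
with equality for Yamabe metrics, and Theorem \ref{ric} applies. \qed

\section{Proof of Theorem \ref{nosign}}\label{s:nosign}

We drop the subscript $g$. For a closed $1$-form $\eta$, put
\[
\delta=\dv\eta,\qquad q=|\eta|^2,\qquad
Z=E+(\n\eta)^\circ+\tfrac12(\eta\otimes\eta)^\circ .
\]
The next identity is the three-dimensional case of the square identity of Wang
and Wei \cite[Section 3]{WW}, with the sign of $\eta$ reversed.

\begin{lem}\label{sq}
For every smooth closed $1$-form $\eta$,
\[
24\int\big(|Z|^2-|E|^2\big)=4\int(\delta-q)(2R+4\delta-q)
=\int\Big[\Big(R+4\delta-\frac52q\Big)^2-\Big(R+\frac32q\Big)^2\Big].
\]
\end{lem}

\begin{proof}
Let $S=(\n\eta)^\circ$ and $P=(\eta\otimes\eta)^\circ$, so that
$|P|^2=\frac23q^2$. The Bianchi identity, Bochner's formula and integration by
parts give, respectively,
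\begin{gather*}
\int\langle E,S\rangle=\frac16\int R\delta,\qquad
\int\big(|S|^2+\langle E,P\rangle\big)
=\int\Big(\frac23\delta^2-\frac13Rq\Big),\\
\int\langle S,P\rangle=-\frac56\int\delta q .
\end{gather*}
Expanding $|E+S+\frac12P|^2$ gives the first equality. The second holds
pointwise.
\end{proof}

By approximation, the lemma also holds if $\eta$ is the sum of a smooth closed
form and the differential of a $C^2$ function. We shall combine it with
\begin{equation}\label{split}
\Big(R+\frac32q\Big)^2=\Big(\frac32q-R_-\Big)^2+R_+^2+3R_+q .
\end{equation}

\noindent\emph{A starting point for the path.} For $\theta\in[0,1]$, let
$\lambda_\theta$ be the first eigenvalue of
\[
\mathcal P_\theta=-\frac{32}{5+3\theta}\,\Delta+R+\theta R_- .
\]
It is continuous in $\theta$, and $\lambda_1>0$ because $R_+\not\equiv0$. Suppose
that $\lambda_\theta=0$ for some $\theta$. Write a positive eigenfunction, which
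is $C^2$, as $e^{-(5+3\theta)u/8}$. With $\eta=du$, the eigenvalue equation
becomes
\begin{equation}\label{theta}
R+4\delta-\frac52q=\theta\Big(\frac32q-R_-\Big).
\end{equation}
Lemma \ref{sq} and \eqref{split} give $24\int|E|^2\ge\int(R_+^2+3R_+q)$. By
hypothesis, $du$ must then vanish on the nonempty open set $\{R>0\}$. On that set
\eqref{theta} reads $R=0$, a contradiction. Hence $\lambda_0>0$.

\medskip\noindent\emph{The path.} Take $(a,b)=(\frac12,\frac38)$ in the definition
of $X$. With $\eta=du$ and $v=e^{-5u/8}$ we have
\[
X(u)^\circ=Z,\qquad4\s_1(X(u))=R+4\delta-\frac52q=v^{-1}\mathcal P_0v .
\]
The first eigenfunction of $\mathcal P_0$ thus provides $u_0$, and we consider
\eqref{path} with $s_0>1/3$. By \eqref{alg1}, Lemma \ref{sq} and \eqref{split},
every $u$ satisfies
\[
48\int\s_2(X(u))=\int\Big(R+\frac32q\Big)^2-24\int|E|^2\ge0 .
\]
For a solution with $s\ge1/3$, \eqref{shift} therefore gives
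$\int\s_2(X^{(s)})\ge\int\s_1(X)^2$. Moreover $\s_1(X)>0$ and
$4\int\s_1(X)v^2\ge\lambda_0\int v^2$, so
\[
4\int\s_1(X)\ge\lambda_0\Vol(g)\,(\min v/\max v)^2 .
\]
The right side has a positive lower bound by Proposition \ref{cont}(i).
Proposition \ref{cont}(iii) now gives $u$ with $X(u)^{(1/3)}\in\G$, and
\eqref{cone} implies $X+\s_1(X)g>0$. Finally, by \eqref{W},
\[
Ric_{e^{-2u}g}=W+\s_1(W)g=X+\s_1(X)g+\tfrac12du\otimes du>0 .
\]

\noindent\emph{Optimality.} Let $g$ be a round product metric on
$\Sp^2\times\Sp^1$. Choose functions $u_j$ on $\Sp^1$, bounded in $C^1$, with
$u_j''\ge-1$ and $\|u_j''\|_{L^2}\to\infty$. For $g_j=e^{-2u_j}g$,
\[
R_{g_j}=4e^{2u_j}u_j''+O(1),\qquad
|E_{g_j}|_{g_j}=\sqrt{2/3}\,e^{2u_j}|u_j''|+O(1).
\]
So, for these metrics, $\int R_+^2\to\infty$ and
$24\int|E|^2\big/\int R_+^2\to1$. Since $\Sp^2\times\Sp^1$ has no metric with
$Ric>0$, the constant $1/24$ cannot be increased. \qed

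\section{Proof of Theorem \ref{top}}

We follow the scheme of \cite{WW}, with a different equation for $\eta$. By
geometrization and Agol's theorem \cite{Ag}, a closed $3$-manifold which is not
a spherical space form has a finite cover with positive first Betti number (see
\cite{AFW} and \cite[Lemma 2.1]{WW}). Both sides of \eqref{topin} are multiplied
by the degree of the cover. We may thus assume that $M$ has a harmonic $1$-form
$\omega\ne0$. By continuity it suffices to treat $c>0$. Set
\[
p=\Big(R-\frac52c\Big)_+,\qquad\varphi=c+\frac p4 .
\]
For $r\in\R$, let $\lambda(r)$ be the principal eigenvalue of the operator
\[
v\mapsto-\Delta v-2r\langle\omega,dv\rangle+(\varphi-r^2|\omega|^2)v,
\]
and let $v_r>0$ be a principal eigenfunction. It is $C^2$ because $\varphi$ is
Lipschitz. The function $\lambda$ is continuous, and $\lambda(0)\ge c>0$.
Dividing the eigenvalue equation by $v_r$ and integrating gives
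$\lambda(r)\Vol(g)\le\int(\varphi-r^2|\omega|^2)$. Hence $\lambda(r)=0$ for some
$r$. For this $r$, the closed form $\eta=-r\omega-d\log v_r$ satisfies
\begin{equation}\label{ricc}
\delta=q-\varphi,\qquad\text{and so}\qquad\int q=\int\varphi .
\end{equation}
By Lemma \ref{sq} and \eqref{ricc},
\begin{align*}
6\int\big(|E|^2-|Z|^2\big)
&=\int\varphi\,(2R+3q-4\varphi)
=\int\Big[(2R+3c)\varphi-4\varphi^2+\frac34pq\Big]\\
&=\int\Big[2cR-c^2+\frac14p^2+\frac34pq\Big].
\end{align*}
This proves \eqref{topin}. The metrics $g_j$ of Section \ref{s:nosign} show that
$1/4$ cannot be increased.

If equality holds with $c>0$, then $\eta$ vanishes on the open set $\{p>0\}$.
Since $\varphi>0$, \eqref{ricc} forces this set to be empty. Thus
$6\int|E|^2=(2c\bar R-c^2)\Vol(g)$, and in particular $\bar R>0$. Comparison with
\eqref{WWin} shows that $c=\bar R$ and that \eqref{WWin} is an equality. By the
rigidity statement of Wang and Wei quoted in the introduction, $g$ is locally a
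round cylinder. The converse is immediate.

Finally, suppose $R\ge0$ and $R\not\equiv0$. Then $p^2\ge R^2-5cR$, so
\eqref{s2t} and \eqref{topin} give
\[
-48\int\s_2(g)=\int\big(24|E|^2-R^2\big)\ge(3c\bar R-4c^2)\Vol(g).
\]
For $c=3\bar R/8$ the right side is $\frac9{16}\bar R^2\Vol(g)$. This is the
inequality $\mathcal A(g)\le-3/16$. \qed

\end{document}
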